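# Erdős–Pósa for planar minors: a polynomial constant, and the right constant for wheels

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Graphs are finite and simple unless stated otherwise, and log is binary. Constants in $O(\cdot)$ are absolute, while those in $O_H(\cdot)$ may depend on $H$.

Let $\nu_H(G)$ be the maximum number of disjoint $H$-minor models in $G$, and let $\tau_H(G)$ be the minimum number of vertices meeting all such models. For a planar graph $H$ with $h\ge2$ vertices and for $k\ge1$, put
$$f_H(k)=\max\{\tau_H(G):\nu_H(G)\le k\}.$$
Robertson and Seymour [14] proved that this is finite.

Let $r(H)$ be the least $r$ such that every graph of treewidth at least $r$ has an $H$-minor. Clearly $r(H)\ge h-1$. Since $H$ is a minor of a grid of side $O(h)$ [15], the grid theorem of Chuzhoy and Tan [5] gives $r(H)\le h^{9+o(1)}$. A recent preprint of Hajiaghayi [9] gives $h^{6+o(1)}$.

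**Previous results.**

- Chekuri and Chuzhoy [3, 4] proved $f_H(k)\le h^{O(1)}k\log^{O(1)}(k+1)$, with a large power of the logarithm.
- Aboulker, Fiorini, Huynh, Joret, Raymond and Sau [1] proved $f_{W_t}(k)\le c(t)\,k\log(k+1)$ for the wheel $W_t$ with $t$ spokes. They conjectured [1, §4] a bound $ck\log k+g(t)k$ with $c$ absolute.
- Cames van Batenburg, Huynh, Joret and Raymond [2] proved $f_H(k)\le c(H)\,k\log(k+1)$ for every planar $H$. Their constant is not known to be computable, and they asked whether it can be polynomial in $h$.

I know of no later improvement to the dependence on $H$ in the $k\log k$ bound.

**New results.** The first theorem answers the question of [2].

**Theorem 1.**

(a) For every planar graph $H$,
$$f_H(k)=O\big(h\,r(H)\,k\,(\log k+\log^5h)\big).$$
In particular $f_H(k)\le h^{10+o(1)}k\log(k+1)$ by [5], and the exponent $10$ becomes $7$ with [9].

(b) Let $r\ge2$. If $G$ has at most $k$ disjoint subgraphs of treewidth at least $r$, then deleting some $O(r^2k(\log k+\log^5r))$ vertices leaves treewidth less than $r$.

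The second theorem removes the grid theorem from the leading coefficient. Let $q(H)$ be the least $q$ such that, for every $q$-vertex tree $T$, the graph $H$ is a minor of the Cartesian product of $T$ with a sufficiently long path.

**Theorem 2.** For every connected planar graph $H$,
$$f_H(k)\le O\big(q(H)\,h\,k\log k\big)+O_H(k).$$
For every planar graph $H$, we have $f_H(k)\le O(h^2k\log k)+O_H(k)$.

**Theorem 3.** There is an absolute constant $k_0$ with the following property. If $H$ is planar, $x=|E(H)|-|V(H)|\ge1$ and $k\ge k_0$, then
$$f_H(k)\ge x\lfloor k\ln k/80\rfloor-r(H).$$

The wheel $W_t$ has $x=t-1$. It is a minor of the $3\times(t+2)$ grid, so $q(W_t)\le3$. This gives the following.

**Corollary.** There are absolute constants $c,c'>0$ such that, for every $t\ge3$ and all $k$ sufficiently large in terms of $t$,
$$c\,t\,k\log k\le f_{W_t}(k)\le c'\,t\,k\log k .$$

Thus the leading coefficient in the main theorem of [1] is $\Theta(t)$, and the conjecture in [1, §4] is false.

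Two limitations remain. The $O_H(k)$ term in Theorem 2 is not explicit. Also, the largest leading coefficient over all $h$-vertex planar graphs is determined only to lie between $\Omega(h)$ and $O(h^2)$.

**Sources of ideas.** The skeletons below are protrusion decompositions, as in [7], and the replacement step in Lemma 9 follows [6]. Lemma 6 adapts the expander arguments of Shapira and Sudakov [16] and Montgomery [12], and the embedding procedures of [11, 13]. Lemma 11 is a linear-algebraic version of Simonovits's maximal subgraph argument [17].

## 2. Skeletons

The *neighbours* of a subgraph are the vertices outside it that are adjacent to it.

A set $P\subseteq V(G)$ is a *$p$-skeleton* if every component of $G-P$ has at most $p$ neighbours. These components are its *cells*. The *torso* $Q$ is the graph on $P$ in which two vertices are adjacent if they are adjacent in $G$ or are neighbours of a common cell. For $Y\subseteq P$, let $G\langle Y\rangle$ be the subgraph induced by $Y$ and the cells whose neighbours all lie in $Y$.

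Given $X\subseteq V(G)$ and a subgraph $M$, let $\kappa(M)$ be the minimum size of a vertex set meeting all $V(M)$–$X$ paths, including one-vertex paths. The function $\kappa$ is monotone and subadditive. If $X\subseteq P$, then $\kappa(G\langle Y\rangle)\le|Y|$.

The first lemma is standard.

**Lemma 4.** Let $\operatorname{tw}(F)<w$.

(a) Let $\mathcal F$ be a family of connected subgraphs of $F$. For some $a\ge 0$ there are $a$ disjoint members of $\mathcal F$ and a $2w$-skeleton of $F$ of size at most $2wa$ that meets every member.

(b) Every $T\subseteq V(F)$ is contained in a $3w$-skeleton of $F$ of size at most $3|T|$.

*Proof.* (a) Take a rooted tree-decomposition with bags of size at most $w$. Each member of $\mathcal F$ determines a subtree. If $a$ is the maximum number of disjoint such subtrees, then some $a$ nodes meet them all. Close this set of nodes under least common ancestors. The closure has at most $2a$ nodes, and each component of the rest of the tree is adjacent to at most two of them. Take the union of their bags.

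(b) Apply (a) to the connected subgraphs containing at least $w$ vertices of $T$, so that $a\le|T|/w$. Add $T$ to the resulting set. ∎

**Lemma 5.** Let $\operatorname{tw}(G-X)<w$. There are a graph $K$ on vertex set $X$ and a subdivision of $K$ in $G$, with branch vertices $X$, such that every path representing an edge has $\kappa\le9w$ and one of the following holds:

- $K$ contains $K_{w+1}$;
- $G$ has a $3w$-skeleton $P\supseteq X$ with $|P|\le|X|+2w|E(K)|$.

*Proof.* Let $\mathcal F$ consist of the connected subgraphs $C$ of $G-X$ for which some $w+1$ vertices of $X$ are pairwise joined by paths with interior in $C$ and with $\kappa\le9w$. Apply Lemma 4(a) in $G-X$, obtaining disjoint members $C_1,\dots,C_a$ and a skeleton $Z$.

For each $C_i$ in turn, add to $K$ a new edge between two of its $w+1$ vertices, represented by such a path through $C_i$. If this is ever impossible, then $K$ contains $K_{w+1}$. Otherwise $|E(K)|=a$, and it suffices to show that each component $C$ of $G-X-Z$ has at most $w$ neighbours in $X$.

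Suppose that $C$ has more. Order $V(C)$ so that every component of every initial segment has fewer than $w$ neighbours in $C$. A perfect elimination ordering of a chordal supergraph with clique number at most $w$ has this property. Take the shortest initial segment having a component $C'$ with more than $w$ neighbours in $X$, and let $v\in C'$ be the last vertex of this segment.

Each component of $C'-v$ has at most $w+(w-1)+2w$ neighbours in $G$. A path with ends in $X$ and interior in $C'$ meets at most two of these components, so it has $\kappa\le2(4w-1)+3\le9w$. Thus $C'\in\mathcal F$, although $C'$ avoids $Z$. This is a contradiction. ∎

## 3. Models using few skeleton vertices

**Lemma 6.** Let $P$ be a $p$-skeleton of $G$ with torso $Q$, where $p\ge2$ and $n=|P|\ge2$. Let $\Phi$ be a real function on the subsets of $P$ such that $\Phi(P)\ge1.1n$ and
$$\Phi(W)\le\Phi(N_Q[S]\cap W)+\Phi(W\setminus S)\qquad\text{for all }S\subseteq W\subseteq P.\tag{1}$$
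Let $J$ be a graph with $j\ge2$ vertices and maximum degree at most $3$. Then there is $Y\subseteq P$ such that either

(a) $\Phi(Y)>|Y|$ and $|Y|=O(jp\log^5(jp))$, or

(b) $G\langle Y\rangle$ has a $J$-minor and $|Y|=O(jp(\log n+\log^5(jp)))$.

*Proof.* For $1\le y\le n$, put
$$\eta(y)=1+\frac1{20}\left(\frac{\log y}{\log n}+\frac{\log y}{1+\log y}\right).$$
This function is increasing and takes values in $[1,1.1)$. Choose a minimal nonempty set $W$ with $\Phi(W)>|W|\eta(|W|)$. Put $m=|W|$, $u=1+\log m$ and $F=Q[W]$.

Let $\emptyset\ne S\subseteq W$ and $T=N_F[S]$. If $T\ne W$, then (1) and minimality give
$$m\eta(m)<|T|\eta(|T|)+(m-|S|)\eta(m),$$
so $|T|>|S|\eta(m)/\eta(|T|)$. It follows that
$$|N_F(S)|\ge\frac{|S|}{22}\,\log\frac m{|T|}\,\left(\frac1{\log n}+\frac1{u^2}\right).\tag{2}$$
This also holds trivially when $T=W$.

For each edge of $Q$ that is not an edge of $G$, fix a cell adjacent to both its ends, and call it the cell of that edge. Let $c_0$ be a sufficiently large absolute constant.

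**Case 1: $m\le(c_0jp)^{1000}$.** Here $u=O(\log(jp))$. Put $\delta=1/(200u^2)$. Every $S$ with $|S|\le3m/4$ satisfies $|N_F(S)|\ge\delta|S|$. This follows from (2) if $|T|\le7m/8$, and is immediate otherwise.

Put $\beta=c_0pu^3$. If $m<8j\beta/\delta$, then $Y=W$ satisfies (a). Assume that $m\ge8j\beta/\delta$.

We maintain a set $I\subseteq V(J)$ and a partition of $W$ into sets $D$, $U$ and $B_v$ $(v\in I)$, starting with $U=W$. The invariants are:

- $|D|\le m/4$ and $|N_F(D)\cap U|\le\delta|D|/2$.
- $G$ has a model of $J[I]$ whose branch set at $v$ consists of $B_v$ and some cells with no neighbour in $U$. This branch set lies in $G\langle Y_v\rangle$ for some $Y_v$ with $|Y_v|\le\beta$.

In particular, $U$ is nonempty. While $I\ne V(J)$, perform the first applicable step.

1. If a nonempty $S\subseteq U$ has $|S|\le|U|/2$ and $|N_F(S)\cap U|\le\delta|S|/2$, move $S$ to $D$.
2. If some $B_v$ has no $F$-neighbour in $U$, move it to $D$ and remove $v$ from $I$.
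3. Otherwise $F[U]$ is connected, with diameter $O(u/\delta)=O(u^3)$. Choose $v\notin I$. Take a tree in $F[U]$ with $O(u^3)$ vertices, together with an edge of $F$ from it to $B_{v'}$ for each of the at most three neighbours $v'\in I$ of $v$. The cells of all these edges have neighbours in $U$, so they are not in the current model. Let $B_v$ consist of the vertices of the tree and all neighbours in $U$ of these cells. Remove $B_v$ from $U$ and add $v$ to $I$, with $B_v$ and these cells as its branch set.

All invariants other than $|D|\le m/4$ are preserved directly. After any step we have $|D|\le3m/4$, and hence
$$\delta|D|\le|N_F(D)|\le\delta|D|/2+j\beta.$$
Thus $|D|\le2j\beta/\delta\le m/4$. Vertices never return to $U$ and never leave $D$, so the process ends with $I=V(J)$. Then $Y=\bigcup_vY_v$ satisfies (b).

**Case 2: $m>(c_0jp)^{1000}$.** Now put
$$\delta=\frac{\log m}{2200}\left(\frac1{\log n}+\frac1{u^2}\right),\qquad R=\left\lceil\frac{3\log m}\delta\right\rceil=O(\min\{\log n,u^2\}).$$
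Since $c_0$ is large, each of $j,p,R,1/\delta$ is at most $m^{0.001}$. We claim:

> $(*)$ Let $0\le a\le0.9$, and let $U,S\subseteq W$ satisfy $|U|\le m^a$ and $|S|\ge m^{a+0.01}$. Then more than $m^{0.98}$ vertices lie within distance $R$ of $S\setminus U$ in $F-U$.

Let $S'$ be a ball around $S\setminus U$ in $F-U$. If $|N_F[S']|\le m^{0.99}$, then by (2) the next ball has size at least $(1+\delta)|S'|-|U|\ge(1+\delta/2)|S'|$. This cannot happen $R$ times in a row. In the other case the next ball has more than $m^{0.99}-m^{0.9}$ vertices. This proves $(*)$.

For a connected subgraph $B$ of $F$, its *lift* $B^*$ is the connected subgraph of $G$ induced by $V(B)$ and the cells of its edges. Its *shadow* consists of $V(B)$ and all neighbours of those cells. The shadow of a tree $B$ has at most $p|V(B)|$ vertices. If $B'$ avoids the shadow of $B$, then their lifts are disjoint.

*Trees.* Choose $b=\lceil m^{0.1}\rceil$ rooted trees $B_1,\dots,B_b$ in $F$, each with $\lceil m^{0.3}\rceil$ vertices and depth at most $R$, and each avoiding the shadows of the earlier ones. To see that this is possible, note that those shadows contain at most $m^{0.41}$ vertices. Apply $(*)$ to $\lceil m^{0.42}\rceil$ vertices outside them. One of these vertices has a ball of radius $R$, outside the shadows, with at least $m^{0.5}$ vertices.

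*Paths.* As long as possible, join a new pair of these trees by a path in $F$ of length at most $2R$ that avoids the shadows of the earlier paths. The paths may pass through other trees. Their shadows contain at most $b^2p(2R+1)\le m^{0.21}$ vertices in total.

At the end, apply $(*)$ to each tree, with these shadows deleted. Among any $\lceil m^{0.02}\rceil$ trees, two of the resulting balls intersect, so those two trees have already been joined. By Turán's theorem, the graph of joined pairs on $\{1,\dots,b\}$ has at least $b^2/(4m^{0.02})$ edges.

A $b$-vertex graph with $\varepsilon b^2$ edges contains a $1$-subdivision of a complete graph of order $\Omega(\varepsilon^{3/2}b^{1/2})$ [8]. So the graph of joined pairs contains one with a set $I$ of at least $m^{0.01}$ branch vertices.

*Removing crossings.* For distinct $y,z\in I$, let $L_{yz}$ consist of the two paths representing the subdivided edge $yz$, together with the path joining their ends in the intermediate tree. It has at most $6R$ edges. Each vertex of $P$ and each cell lies in the lift of at most one tree and at most one of the joining paths. Hence it lies in at most two of the graphs $L_{yz}^*$.

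Call $i\in I\setminus\{y,z\}$ *bad* for $yz$ if $L_{yz}^*$ meets $B_i^*$ or some $L_{ii'}^*$. Each pair has $O(R)$ bad indices. A random $j$-subset of $I$ therefore contains a pair together with one of its bad indices with probability $O(j^3R/|I|)<1$. Choose a subset for which this does not happen, and identify it with $V(J)$.

The connected graphs $L_{yz}^*$ with $yz\in E(J)$ are now pairwise disjoint, and each avoids $B_i^*$ for $i\in V(J)\setminus\{y,z\}$. Prune each $B_y$ to its root and the at most three root paths leading to its attachments with these $L_{yz}$. The lifts of the pruned trees and of these $L_{yz}$ contain a $J$-model. The union $Y$ of their shadows has size $O(jpR)=O(jp\log n)$, so (b) holds. ∎

A planar graph $H$ is a minor of a graph $J_H$ with maximum degree at most $3$ and at most $6h$ vertices: replace each vertex by a path.

**Lemma 7.** There is an absolute constant $c_1$, and for each planar $H$ an integer $d\ge h$, with the following property. A nonempty $n$-vertex graph has an $H$-model on at most $c_1h\log n+d$ vertices if either

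- it has at least $dn$ edges, or
- it has at least $1.1n$ edges and girth greater than $d$.

*Proof.* Apply Lemma 6 with $P=V(G)$, $p=2$, $J=J_H$ and $\Phi(W)=|E(G[W])|/a$.

In the first case, use Mader's theorem to choose $a=a(H)$ so that average degree above $2a$ forces an $H$-minor. Both outcomes then give the required model. In the second case, take $a=1$. Outcome (a) would give a cycle of length $O_H(1)$, which is impossible when $d$ is large. ∎

## 4. Proof of Theorem 1

Fix $r\ge1$ and a graph $J$ with $j\ge2$ vertices and maximum degree at most $3$. Put $w=\max\{r,j\}$. Call a graph *good* if it has treewidth at least $r$ or has a $J$-minor.

**Proposition 8.** Let $X$ be a minimum set with $\operatorname{tw}(G-X)<r$. If $X\ne\emptyset$, then $G$ has a good subgraph $M$ with
$$\kappa(M)=O\big(jw(\log|X|+\log^5w)\big).$$

*Proof.* Apply Lemma 5. If $K$ contains $K_{w+1}$, then $G$ contains a subdivision of $J$ with $\kappa=O(jw)$, and we are done. Otherwise let $P$ be a **minimum** $3w$-skeleton containing $X$, and let $Q$ be its torso. Then $|P|\le|X|+w|X|^2$.

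Call $Y\subseteq P$ *tame* if $\operatorname{tw}(G\langle Y\rangle)<r$. If $Y$ is not tame, then $G\langle Y\rangle$ is good and has $\kappa\le|Y|$. So we may assume that all sets of size at most $2$ are tame. As $P$ is not tame, $|P|\ge3$.

Let $\Phi(W)$ be the minimum of $\sum_i|Y_i|$ over all families of tame subsets $Y_i$ of $W$ such that every vertex and every edge of $Q[W]$ lies within some $Y_i$. Every vertex and edge of $Q[W]$ lies within $N_Q[S]\cap W$ or within $W\setminus S$, so (1) holds.

We claim that $\Phi(P)\ge\frac{10}9|P|$. Given the claim, Lemma 6 finishes the proof, because in outcome (a) the set $Y$ is not tame.

Take an optimal family $(Y_i)$ for $P$ and put $e=\Phi(P)-|P|$. Let $Z$ be the set of vertices lying in at least two of the $Y_i$. Then
$$|Z|\le e,\qquad\sum_i|Y_i\cap Z|=e+|Z|\le2e.$$

Let $V_i$ consist of $Y_i\setminus Z$ and the vertices of all cells with a neighbour in $Y_i\setminus Z$. Every $Q$-neighbour of a vertex of $Y_i\setminus Z$ lies in $Y_i$. Therefore:

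- the sets $V_i$ are pairwise disjoint;
- $N_G(V_i)\subseteq Y_i\cap Z$;
- $F_i=G[V_i\cup Y_i]$ is a subgraph of $G\langle Y_i\rangle$, so it has treewidth less than $r$.

Each component of $G-Z$ lies in some $V_i$ or is a cell. Cells avoid $X$, so $\operatorname{tw}(G-Z)<r$. The minimality of $X$ gives $|X|\le e$.

By Lemma 4(b), the set $T_i=Y_i\cap(Z\cup X)$ is contained in a $3w$-skeleton $P_i$ of $F_i$ with $|P_i|\le3|T_i|$. The union $P'=\bigcup_iP_i$ contains $Z\cup X$. Every component of $G-P'$ is either an old cell or a component of some $F_i-P_i$ with all its neighbours in $F_i$. So $P'$ is a $3w$-skeleton of $G$. By the minimality of $P$,
$$|P|\le|P'|\le3(2e+|X|)\le9e.$$
This proves the claim. ∎

*Proof of Theorem 1.* Suppose that $G$ has at most $k$ disjoint good subgraphs. Let $X$ be as in Proposition 8. If $X\ne\emptyset$, take the subgraph $M$ given there and a separator $\Sigma$ attaining $\kappa(M)$. The components of $G-\Sigma$ that meet $M$ avoid $X$, so they have treewidth less than $r$. Remove them and $\Sigma$, and repeat in the remaining graph with a new minimum set.

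The good subgraphs found are disjoint, so there are at most $k$ rounds. Deleting the union of the separators from $G$ leaves treewidth less than $r$. The sizes of the minimum sets never increase, so
$$|X|=O\big(kjw(\log|X|+\log^5w)\big).$$
This implies
$$|X|=O\big(kjw(\log k+\log^5w)\big).\tag{3}$$

For (b), let $J$ be a cubic expander with $O(r)$ vertices and treewidth at least $r$, and apply (3).

For (a), take $r=r(H)$ and $J=J_H$. Every good graph has an $H$-minor, and we have $w=O(r)$ and $\log w=O(\log h)$. By [14, (8.8)], a graph with treewidth less than $r$ and $\nu_H\le k$ has $\tau_H\le(k+1)hr$. Apply this to $G-X$ and add (3). ∎

## 5. Proof of Theorem 2

Fix a connected planar graph $H$. Put $q=q(H)$, and let $c_1$ and $d$ be as in Lemma 7.

We first reduce to a graph of bounded degree and order $O_H(\tau_H)$. In that graph we find a subgraph of maximum degree at most $4$, large girth and cycle rank $\Omega(\tau_H/q)$. We then pack models in this subgraph.

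### 5.1 Reduction to bounded degree

**Lemma 9.** There are positive integers $\alpha,\Delta$, depending only on $H$, with the following property. Let $\tau=\tau_H(G)\ge1$, $\nu=\nu_H(G)$ and
$$s=c_1h\log(\alpha\tau)+d.$$
If $\tau\ge20s\nu$, then there is a graph $G'$ with at most $\alpha\tau$ vertices and maximum degree at most $\Delta$ such that $\nu_H(G')\le\nu$ and $\tau_H(G')\ge0.8\tau$.

*Proof.* The constants in $O_H(\cdot)$ below do not depend on $\alpha$, which is chosen to exceed them. Let $X$ be a minimum set meeting all $H$-models, and put $w=r(H)+1\ge h$.

*Step 1: a skeleton of linear size.* Repeat the following, starting with $G$. Apply Lemma 5 to the current graph and the remaining vertices of $X$. Stop if $K$ has fewer than $d\tau$ edges and contains no $K_{w+1}$.

Otherwise, by Lemma 7 or directly from the clique, $K$ has an $H$-model using at most $s$ vertices and at most $s+3h\le4s$ edges. For each of the corresponding paths, choose a separator $\Sigma$ attaining its value of $\kappa$ in the current graph, so $|\Sigma|\le9w$. Let $S$ be the union of the components of the current graph minus $\Sigma$ that meet the path. Note that $S$ avoids $X$. Delete the vertices of $X$ used by the model, together with all these sets $S$ and $\Sigma\setminus X$.

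Each round deletes an $H$-model, so there are at most $\nu$ rounds. Let $Z_1$ be the set of deleted vertices of $X$, and let $Z_0$ be the union of the sets $\Sigma\setminus X$. Then $|Z_1|\le s\nu$ and $|Z_0|\le36ws\nu=O_H(\tau)$. By Lemma 5, the final graph has a $3w$-skeleton $P_0\supseteq X\setminus Z_1$ of size $O_H(\tau)$.

Consider a component of $G-X-Z_0$ that does not survive intact. In the first round affecting it, it lies entirely in one of the sets $S$. Hence it has at most $9w$ neighbours in $X\setminus Z_1$. It follows that every component of $G-X-Z_0-P_0$ has at most $9w$ neighbours in $X\setminus Z_1$.

Apply Lemma 4(b) in $G-X$ to $(Z_0\cup P_0)\setminus X$, and add $X\setminus Z_1$ to the result. We obtain a $p$-skeleton $P$ of $G-Z_1$, where $p=12w$. It has size $O_H(\tau)$, and its cells are $H$-minor-free.

*Step 2: a sparse torso.* Start again from $G-Z_1$, and repeat the following. Let $K$ be the subgraph induced by the remaining vertices of $P$. For each remaining cell in turn, add to $K$ one new edge between two of its remaining neighbours, if possible. The current graph contains a subdivision of $K$.

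If $K$ has at least $d|P|$ edges, Lemma 7 gives an $H$-model using at most $s$ vertices of $P$ and at most $4s$ cells. Delete these vertices and cells. Otherwise stop.

Again there are at most $\nu$ rounds, so the set $Z_2$ of deleted vertices of $P$ has size at most $s\nu$. If a cell adds no edge, its neighbours already form a clique in $K$. So the final torso has at most $p^2d|P|$ edges. Restoring the deleted cells adds at most $4p^2s\nu$ edges. Thus the torso of $P\setminus Z_2$ in $G-Z_1-Z_2$ has $O_H(\tau)$ edges.

Delete at most $\tau/10$ further skeleton vertices so that the torso has maximum degree $O_H(1)$. In total we have deleted at most $2s\nu+\tau/10\le0.2\tau$ vertices from $G$. Discard the cells that have no neighbours.

*Step 3: shrinking the cells.* Group the cells by their neighbourhoods. Each neighbourhood is a clique of the torso, so each skeleton vertex is adjacent to $O_H(1)$ groups. For a group with neighbourhood $T$, let $B$ consist of $T$, the cells of the group, and the edges incident with those cells. Regard the vertices of $T$ as labelled terminals.

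A *pattern* of a graph with terminals is obtained from at most $p(h+1)$ disjoint connected subgraphs by recording which terminals each contains and which pairs of them are adjacent. The *type* of $B$ is the set of triples
$$\big(|S|,\ S\cap T,\ \text{the set of patterns of }B-S\big),\qquad S\subseteq V(B),\ |S|\le p.$$
There are $O_H(1)$ types. Replace $B$ by a smallest graph $B'$ of the same type for which $B'-T$ is $H$-minor-free.

This preserves $\nu_H$. Indeed, $H$ is connected, so every model meeting $B$ contains a terminal. In a packing, at most $p$ models therefore meet $B$. Their branch sets meet $B$ in at most $p+ph$ connected pieces, and these can be replaced by pieces of $B'$ with the same pattern. The argument is symmetric in $B$ and $B'$.

It also preserves $\tau_H$. A minimum hitting set has at most $p$ vertices in $B$, since otherwise we could replace them by $T$. Equality of types lets us exchange these vertices for an equally large subset of $B'$ leaving the same terminals and patterns. Again the argument is symmetric.

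After all replacements, each group has $O_H(1)$ vertices. The resulting graph is $G'$. ∎

### 5.2 Local cuts

Write $\partial A$ for the set of edges with exactly one end in $A$, and $B(v,R)$ for the ball of radius $R$ around $v$. Call an edge set *$L$-thin* if it is covered by fewer than $q$ vertices and meets every cycle of length at most $L$ in an even number of edges.

**Lemma 10.** For all $\Delta,\ell,L$ there is $R$ with the following property. Suppose that $G$ has maximum degree at most $\Delta$ and that $G[B(v,R)]$ is $H$-minor-free. Then there is a set $A$ with $B(v,\ell)\subseteq A\subseteq B(v,R)$ such that $\partial A$ is a disjoint union of $L$-thin sets.

*Proof.* Otherwise take a rooted counterexample $G_R$ for every $R$. By König's lemma there is a connected, possibly infinite, rooted graph $(G_\infty,v)$ in which each ball around $v$ agrees with the corresponding ball of infinitely many $G_R$. It is locally finite and $H$-minor-free.

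It suffices to find a finite set $A\supseteq B(v,\ell)$ such that every component $C$ of $G_\infty-A$ has fewer than $q$ neighbours. The cuts $\partial C$ then partition $\partial A$ and are $L$-thin. This property depends only on a finite ball, so it transfers to some $G_R$ with $R$ large, a contradiction.

First, no end of $G_\infty$ contains $q$ disjoint rays. Given such rays, call two of them adjacent if infinitely many disjoint paths join them while avoiding the others. This defines a connected graph on the rays. Let $T$ be a spanning tree of it. Choosing connecting paths successively further out shows that the product of $T$ with any finite path is a minor of $G_\infty$. Hence $H$ is a minor of $G_\infty$, which is false.

We use Menger's theorem for ends [10]. In a locally finite graph, if an end has fewer than $q$ disjoint rays, then any finite vertex set can be separated from that end by fewer than $q$ vertices. Thus each end lives in a vertex set that avoids $B(v,\ell)$ and has fewer than $q$ neighbours. The end space is compact, so finitely many such sets $K_1,\dots,K_a$ cover all ends. They therefore contain all but finitely many vertices.

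For any vertex sets $K,K'$,
$$|N(K\setminus N[K'])|+|N(K'\setminus N[K])|\le|N(K)|+|N(K')|.$$
This holds because the first neighbourhood lies in $(N(K)\setminus K')\cup(N(K')\cap K)$, and symmetrically for the second.

So if two of our sets intersect or are adjacent, we can remove from one of them the closed neighbourhood of the other while keeping fewer than $q$ neighbours. This uncovers only finitely many vertices. Sets only shrink, so after finitely many such steps they are pairwise disjoint and nonadjacent. Let $A$ be the complement of their union. ∎

**Lemma 11.** For every graph $G$ and every $L$ there are a subgraph $\Gamma$, possibly empty, and a set $Z\subseteq V(G)$ such that:

- $\Gamma$ has girth greater than $L$, and all its degrees lie in $\{2,3,4\}$;
- $|Z|\le(q+1)\gamma$, where $\gamma$ is the cycle rank of $\Gamma$;
- every $L$-thin set of $G$ meets **every** cycle of $G-Z$ in an even number of edges.

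*Proof.* Define a linear map $\lambda$ on the binary cycle space of $G$. It has one coordinate for each $L$-thin set $F$, given by $\lambda(C)_F=|C\cap F|\bmod2$.

Consider the subgraphs with all degrees in $\{2,3,4\}$ on whose cycle space $\lambda$ is injective. Choose one, $\Gamma$, with maximum cycle rank $\gamma$ and, subject to this, with fewest components. Its girth exceeds $L$, since $\lambda$ vanishes on cycles of length at most $L$. The set $Z_1$ of its vertices of degree at least $3$ has size at most $2\gamma$.

No path of $G-Z_1$ joins two components of $\Gamma$, since a shortest such path could be added to $\Gamma$. Extend $\Gamma$ to a spanning subgraph $\Gamma^+$ of $G$ by adding a maximal set of edges of $G-Z_1$ that creates no new cycle. The added edges form trees. Each of these trees has at most one vertex in $\Gamma$, and that vertex has degree $2$ in $\Gamma$.

Let $e$ be any other edge of $G-Z_1$. Then $\Gamma^++e$ has cycle rank $\gamma+1$. Its $2$-core consists of $\Gamma$, the edge $e$, and at most two paths in the added trees that start at the ends of $e$. So the $2$-core has maximum degree at most $4$. By the choice of $\Gamma$, the map $\lambda$ is not injective on its cycle space. Hence the cycle spaces of $\Gamma^++e$ and $\Gamma$ have the same image under $\lambda$.

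As $e$ varies, these cycle spaces generate every cycle of $G-Z_1$. So the image of the cycle space of $G-Z_1$ has dimension at most $\gamma$. Choose at most $\gamma$ coordinates such that any vector in this image that vanishes on them is zero. Add to $Z_1$ a cover of size less than $q$ for each of the corresponding thin sets. For the resulting set $Z$, the map $\lambda$ vanishes on every cycle of $G-Z$. ∎

### 5.3 The bound for connected graphs

Let $\tau=\tau_H(G)\ge1$ and $\nu=\nu_H(G)$, and let $s$ be as in Lemma 9. We prove that
$$\tau\le O(qs\nu)+O_H(\nu).\tag{4}$$
This inequality implies $\tau=O_H(\nu\sqrt\tau)$, and so $\log\tau\le2\log\nu+O_H(1)$. Substituting this into $s$ gives the first assertion of Theorem 2.

We may assume $\tau\ge20s\nu$. Take $G'$ from Lemma 9, and put
$$\ell=10q\Delta\alpha,\qquad\alpha'=2(q+1)\alpha,\qquad L=200\alpha'd.$$
Let $R$ be given by Lemma 10, and put $b=(\Delta+1)^R$. All these numbers depend only on $H$.

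Delete from $G'$ a maximal family of disjoint $H$-models having at most $b$ vertices each. This removes at most $b\nu$ vertices. In the remaining graph $G''$, every ball of radius $R$ is $H$-minor-free. Apply Lemma 11 to $G''$, obtaining $\Gamma$, $\gamma$ and $Z$.

*The graph $G''-Z$ breaks into bounded pieces.* Start with $V(G''-Z)$ as a single part. As long as possible, split a part into two parts, each with at least $\ell$ vertices, that have at most $q\Delta$ edges between them. There are at most $\alpha\tau/\ell$ splits, so at most $\tau/10$ edges join different final parts. Let $K$ be a component of the subgraph induced by a final part. We claim that $|V(K)|=O_H(1)$.

We may assume that $K$ has a connected subgraph $C$ with exactly $\ell$ vertices. Apply Lemma 10 in $G''$ at a vertex of $C$. We obtain $A\supseteq V(C)$ with $|A|\le b$, and a partition of $\partial A$ into $L$-thin sets $F_1,\dots,F_a$ with $a\le\Delta b$.

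Each $F_i$ meets every cycle of $K$ evenly. So $F_i\cap E(K)$ is the cut in $K$ determined by some $S_i\subseteq V(K)$. This cut has at most $q\Delta$ edges. No further split is possible, so we can choose its side $S_i$ with $|S_i|<\ell$.

The symmetric difference $S$ of the sets $S_i$ determines the same cut in $K$ as $A$. Since $K$ is connected, $S$ equals $V(K)\cap A$ or $V(K)\setminus A$.

No edge of $C$ lies in $F_i$, and $|V(C)|>|S_i|$. So $C$ avoids every $S_i$, and therefore $S=V(K)\setminus A$. Thus $|V(K)|\le b+\Delta b\ell$, proving the claim.

At most $\nu$ of these components $K$ contain an $H$-model. Delete those components, the set $Z$, and one end of each edge between different parts. What remains of $G''$ is $H$-minor-free. Consequently
$$0.8\tau\le\tau_H(G')\le(q+1)\gamma+\tau/10+O_H(\nu).$$
So either $\tau=O_H(\nu)$, in which case (4) holds, or
$$\tau\le2(q+1)\gamma.\tag{5}$$

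*Packing in $\Gamma$.* Assume (5). Then $\Gamma$ has at most $\alpha'\gamma$ vertices and at most $2\alpha'\gamma$ edges. Each component has more than $L$ vertices, so there are at most $\gamma/100$ components. Hence $|E(\Gamma)|-|V(\Gamma)|\ge0.99\gamma$.

Discard the components that are cycles, and suppress the vertices of degree $2$, keeping loops and parallel edges. Then delete every edge that represents a path of length greater than $200\alpha'$. There are at most $\gamma/100$ such edges.

The result $\Gamma'$ has girth greater than $d$, so it is simple. It is a minor of $G'$ with at most $2\gamma$ vertices and maximum degree at most $4$, and
$$|E(\Gamma')|-|V(\Gamma')|\ge0.98\gamma.$$

After deleting any set of at most $\gamma/8$ vertices from $\Gamma'$, the number of edges still exceeds the number of vertices by at least $0.48\gamma$. So it is at least $1.1$ times the number of vertices, and Lemma 7 gives an $H$-model on at most $s$ vertices. A maximal family of disjoint such models must therefore cover more than $\gamma/8$ vertices. Hence $\gamma<8s\nu$.

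Together with (5), this gives $\tau\le16(q+1)s\nu$ and proves (4).

### 5.4 The bound for all planar graphs

We show that $q(H)=O(h)$. Choose $a=O(h)$ such that $H$ is a minor of the $a\times a$ grid [15], and let $T$ be a tree with $a+4h$ vertices.

In a rooted tree with more than $h$ vertices, take a deepest vertex with at least $h$ proper descendants. Some union of its child subtrees has between $h$ and $2h-1$ vertices. Remove such a set $S_1$ from $T$, attached at a vertex $v_1$. Root the remainder at $v_1$, and remove a second such set $S_2$, attached at $v_2$. More than $a$ vertices remain.

If these vertices all lie on the $v_1$–$v_2$ path, then the product of $T$ with a long path contains the grid. Otherwise one of them, say $z$, lies off this path and is adjacent to it.

Place $h$ tokens on $S_1$. A move slides a token to an adjacent empty vertex. Any two chosen tokens can be made adjacent as follows:

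1. Take tokens out of $S_1$ one at a time, nearest to $v_1$ first.
2. Store the unchosen tokens in $S_2$, filling the farthest places first.
3. Park the first chosen token at $z$, and bring the second next to it.

Reverse these moves, and repeat for every pair. Performing each move in a new layer of the product, the tokens trace disjoint, pairwise adjacent paths. This is a $K_h$-model, so $q(H)\le a+4h$.

This proves the second assertion of Theorem 2 for connected $H$. If $H$ is disconnected, let $H'$ be a connected planar supergraph on the same vertex set. If $\nu_H(G)\le k$, then deleting at most $f_{H'}(k)$ vertices leaves treewidth less than $r(H')$. By [14, (8.8)], another $O_H(k)$ vertices meet all remaining $H$-models. ∎

## 6. Proof of Theorem 3

Put $\rho=4\lfloor k\ln k/80\rfloor$, $n=x\rho$ and $v_0=x\ln\rho/20$. For large $k$ we have $\rho\ge k$. Let $G$ be the binomial random graph on $n$ vertices with edge probability $32/n$.

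*Small subgraphs are sparse.* The expected number of subgraphs with $v\le v_0$ vertices and $v+x$ edges is at most
$$\sum_{1\le v\le v_0}\left(\frac{en}v\right)^v\left(\frac{16ev}n\right)^{v+x}=\sum_{1\le v\le v_0}(16e^2)^v\left(\frac{16ev}n\right)^x.$$
Here $(16e^2)^v\le e^{5v_0}=\rho^{x/4}$, and $16ev/n\le\rho^{-3/4}$ for large $\rho$. So the expectation is at most $v_0\rho^{-x/2}$. This is less than $1/2$ for large $\rho$, uniformly in $x\ge1$.

*Large sets are adjacent.* The probability that some two disjoint sets of $n/4$ vertices have no edge between them is at most $3^ne^{-2n}<1/2$.

Choose $G$ with no such subgraph and no such pair of sets.

Take any $H$-model, with a spanning tree in each branch set and one connecting edge for each edge of $H$. This subgraph has exactly $x$ more edges than vertices, so it has more than $v_0$ vertices. Thus
$$\nu_H(G)\le n/v_0=20\rho/\ln\rho\le k.$$

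If $\operatorname{tw}(G)<n/4$, then deleting at most $n/4$ vertices leaves components of size at most $n/2$. Some union of these components has size between $n/4$ and $n/2$, and the other components contain at least $n/4$ vertices. This contradicts the choice of $G$. Hence
$$\tau_H(G)\ge\operatorname{tw}(G)-r(H)\ge n/4-r(H)=x\lfloor k\ln k/80\rfloor-r(H).\qquad∎$$
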